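# Abelian Networks with Min, Max and Product Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which functions $f:\mathbb N^k\to\mathbb N$ are computed by abelian networks built from finite processors and any chosen subset of three infinite-state gates: minimum, maximum and product. This answers a question of Holroyd, Levine and Winkler, both for acyclic networks and for networks with feedback. With min and max gates, networks compute exactly the increasing semilinear functions that vanish at the origin, and acyclic networks compute exactly the Lipschitz ones among them. For every gate set containing min or max, we describe the computable functions grid by grid, in terms of polynomials with nonnegative coefficients. For the product gate alone we obtain an explicit class of arithmetic formulas. Feedback adds power precisely when min is available and product is not, and one simple kind of loop then accounts for all of it.

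## 1 Introduction

Abelian networks are systems of automata that exchange letters and whose result does not depend on the order of delivery. They were proposed by Dhar [6] as a generalization of sandpiles, and developed by Bond and Levine [3] as a model of asynchronous computation. A letter that has been sent cannot be recalled, so these networks compute increasing functions and can be composed freely. Holroyd, Levine and Winkler [13] determined the power of networks of *finite* automata. Such networks compute the increasing functions that vanish at the origin and are linear up to an eventually periodic term, and they never need feedback.

The functions $\min(x,y)$, $\max(x,y)$ and $xy$ lie outside this class, although each is computed by an abelian automaton with infinitely many states. Admitting them as gates changes the role of feedback. For example, give a min gate $y$ letters on one input and $x$ letters on the other, and feed a copy of its output back into the second input. The number of letters it emits is the least solution of
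$$z=\min(y,\;z+x). \tag{1}$$
This is $0$ if $x=0$ and $y$ otherwise, so one letter can release arbitrarily many. No acyclic network of min gates and finite automata can do that.

Among their open problems, Holroyd, Levine and Winkler ask which functions can be computed, with or without feedback, by finite automata together with a designated subset of these three gates. We answer this question.

The closest earlier results concern chemical reaction networks (CRNs) that never consume their output. Chugg, Hashemi and Condon [5] characterized the two-input functions computed by such *output-oblivious* CRNs, using minima of functions defined on grids. Severson, Haley and Doty [16] treated any number of inputs. The leaderless case is settled in [12], and the continuous case in [4]. A network with min gates can be simulated by an output-oblivious CRN, so the necessary condition we obtain for min gates alone also follows from [16]. Those results do not cover max or product, which such CRNs cannot compute. Max–min representations are known for continuous piecewise linear functions [15], but integer functions also have jumps and periodic terms. Gawlitza and Seidl [8] give algorithms for least solutions of integer equations. Here we need the solution as a function of the input, in the presence of rounding.

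### 1.1 Our Results

Let $G\subseteq\{\min,\max,\times\}$. A *$G$-network* is built from finite processors and gates in $G$. We treat one output, since several outputs can be computed side by side.

A *grid* is a product of arithmetic progressions and single points. Informally, $f$ is *$G$-piecewise* if finitely many grids cover $\mathbb N^k$ and, on each grid, $f$ is assembled from polynomials with nonnegative coefficients, using those of min and max that lie in $G$. The polynomials must be affine if $\times\notin G$. Section 2 gives the precise definitions.

**Theorem 1.** *Let $G$ be nonempty. A function $f:\mathbb N^k\to\mathbb N$ is computed by a $G$-network if and only if $f(0)=0$, $f$ is increasing, and $f$ satisfies the condition in the following table.*

| $G$ | Feedback allowed | Acyclic |
|---|---|---|
| $\{\min,\max\}$ | semilinear | semilinear and Lipschitz |
| $\{\min\}$ | $G$-piecewise | $G$-piecewise and Lipschitz |
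| $\{\max\}$ | $G$-piecewise and Lipschitz | the same |
| $\{\times,\min\}$, $\{\times,\max\}$, $\{\times,\min,\max\}$ | $G$-piecewise | the same |
| $\{\times\}$ | given by a $\{\times\}$-formula | the same |

A $\{\times\}$-formula is built from the inputs and constants by sums, products, rounded division by constants, and the maps $\max(u-1,0)$ and $\min(u,1)$. This last row is exact, but it is syntactic. Appendix D shows that its condition cannot be replaced by "$\{\times\}$-piecewise".

To illustrate the first row, take the function equal to $x+y$ on the diagonal and to $x+y+1$ elsewhere. It is not output-oblivious [5], but it equals $\min(x+y+1,\max(2x,2y))$. In the other direction, Theorem 1 and Lemma 7 imply that even with all three gates and feedback, a function of one input is eventually polynomial on residue classes. Thus neither $\lfloor\sqrt x\rfloor$ nor $2^x-1$ is computable.

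Our constructions rest on the *stitching* idea of Chugg, Hashemi and Condon [5]. Rounding the input up to a grid can only raise an increasing function, and it changes nothing on that grid. So the function is the minimum of its rounded versions. We also borrow their use of Dickson's Lemma, in which whatever can be done from one configuration is replayed from a larger one. We apply it to solutions of integer programs.

The main new step is the elimination of feedback. A loop cannot be solved one branch at a time. For instance, the least solution of
$$z=\max\big(x,\;2\lceil z/2\rceil,\;3\lceil z/3\rceil\big)$$
is $6\lceil x/6\rceil$, while the three branches taken separately give $x$, $0$ and $0$. We instead compute, without feedback, a lower bound within a constant of the least solution. A constant number of passes through the loop then makes it exact.

Section 2 introduces networks, grids and formulas. Section 3 constructs the networks promised by Theorem 1, and Section 4 shows that its conditions are necessary.

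## 2 Preliminaries

Vectors are compared coordinatewise, $e_i$ is the $i$th unit vector, and $u^+=\max(u,0)$. A function is *increasing* if $x\le x'$ implies $f(x)\le f(x')$. An increasing function is *Lipschitz* if there is $\Lambda\in\mathbb N$ with $f(x+e_i)-f(x)\le\Lambda$ for all $x$ and $i$.

### 2.1 Abelian Processors and Networks

A *processor* is a deterministic automaton that, on reading a letter, changes state and emits a finite multiset of letters. It is *abelian* if permuting its input word changes neither its final state nor its total output. Counting letters, an abelian processor computes an increasing function $F:\mathbb N^k\to\mathbb N^\ell$ with $F(0)=0$. It is *finite* if it has finitely many states.

A *network* is a finite directed graph with an abelian processor at each node. Each edge carries one output letter of its tail to one input letter of its head. There are also $k$ dangling input edges, one dangling output edge, and possibly dangling edges whose letters are discarded. On input $x$, we place $x_i$ letters on input edge $i$ and let the processors read waiting letters in any order. The network *computes $f$* if it halts on every input $x$, with $f(x)$ letters on the output edge.

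The processors' functions define a system of equations
$$z=\Phi(x,z), \tag{2}$$
where $z_e$ is the total number of letters sent along edge $e$. The network halts on $x$ exactly when (2) has a solution in natural numbers, and the totals are then its least solution. This is the least action principle [3]. Indeed, by induction the running totals never exceed any solution, and they form a solution once no letter is waiting.

**Theorem 2** (Holroyd, Levine and Winkler [13]). *A function $F:\mathbb N^k\to\mathbb N^\ell$ is computed by a finite abelian processor if and only if $F(0)=0$, $F$ is increasing, and $F=L+P$ with $L$ linear and $P$ eventually periodic. The last condition means that for some $r$ and some $\lambda\ge1$, $P(x+\lambda e_i)=P(x)$ whenever $x_i\ge r$.*

*Every such $F$ is computed by an acyclic network of the finite processors that compute $u+v$, $(u,u)$, $\lfloor (u+q)/m\rfloor$ with $0\le q<m$, $(u-1)^+$, and $\min(u,1)$.*

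### 2.2 Semilinear Sets and Grids

A set is *linear* if it has the form $b+\mathbb Np_1+\dots+\mathbb Np_t$ with $b,p_j\in\mathbb N^d$. It is *semilinear* if it is a finite union of linear sets, or equivalently if it is definable in Presburger arithmetic [9]. A function is semilinear if its graph is.

A *grid* with offset $a\in\mathbb N^k$ and periods $p\in\mathbb N^k$ is the image of the map
$$\Gamma(n)=(a_1+p_1n_1,\dots,a_k+p_kn_k),\qquad n\in\mathbb N^k .$$
We write $\Gamma$ for both the map and its image. Periods may be zero.

**Lemma 3** (Dickson's Lemma [7]). *Every upward-closed subset of $\mathbb N^d$ has finitely many minimal elements.*

### 2.3 Formulas and Piecewise Functions

Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$. Put
$$\delta(u)=(u-1)^+,\qquad \pi(u)=\min(u,1),\qquad \omega(u)=\infty\cdot u .$$

**Definition 4** (Formulas). A *plain formula* is built from variables and constants in $\mathbb N$ using $+$, $\delta$, $\pi$ and the maps $\lfloor u/m\rfloor$ for constants $m\ge1$. A *$G$-formula* may also use the operations in $G$. An *extended $G$-formula* may use $\omega$ as well. An extended formula is *simple* if it uses neither min nor max ($\delta$ and $\pi$ are allowed).

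Every extended formula is increasing on $\overline{\mathbb N}^k$. It is also *continuous*, meaning that it commutes with suprema of increasing sequences. For a constant $c$, the functions $(u-c)^+$, $\min(u,c)=\sum_{i<c}\pi(\delta^i(u))$ and $\lceil u/c\rceil$ (with $c\ge1$) are plain formulas.

An *$\mathbb N$-polynomial* is a polynomial with coefficients in $\mathbb N$.

**Definition 5** (Piecewise function). A function $f:\mathbb N^k\to\mathbb N$ is *$G$-piecewise* if $\mathbb N^k$ is a finite union of grids $\Gamma$ such that each function $n\mapsto f(\Gamma(n))$ is obtained from finitely many $\mathbb N$-polynomials by the operations in $G\cap\{\min,\max\}$. If $\times\notin G$, the polynomials must have degree at most one.

The next two lemmas are proved in Appendices A and B.

**Lemma 6.**

1. *Every bounded increasing function $\mathbb N^k\to\mathbb N$ is given by a plain formula.*
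2. *Every extended $G$-formula equals $\min_i\max_j g_{ij}$ for simple extended $G$-formulas $g_{ij}$. The minimum has one term if $\min\notin G$, and each maximum has one term if $\max\notin G$.*
3. *A function with $f(0)=0$ is computed by an acyclic $G$-network if and only if it is given by a $G$-formula.*

**Lemma 7.** *If $f:\mathbb N^k\to\mathbb N$ is given by an extended $G$-formula, then $f$ is $G$-piecewise.*

## 3 Proof of Sufficiency in Theorem 1

Lemma 8 turns extended formulas into networks. Lemma 9 stitches the pieces of a piecewise function into one formula. Lemmas 10 and 11 show that increasing semilinear functions are piecewise.

**Lemma 8.** *Let $f:\mathbb N^k\to\mathbb N$ be given by an extended $G$-formula, with $f(0)=0$. Then $f$ is computed by a $G$-network. If $\min\notin G$ or $\times\in G$, the network can be taken acyclic.*

*Proof.* We replace infinity by a large enough finite value. Let the formula have height $h$, and let $m\ge2$ be at least every divisor occurring in it.

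If $\min\notin G$, put $V(x)=1$. Otherwise let $V\ge1$ be an $\mathbb N$-polynomial such that $V(x)$ bounds every finite value of a subformula at $x$. Such a $V$ exists by induction on the formula, and it can be taken affine if $\times\notin G$.

Replace each $\omega(u)$ by $\pi(u)\cdot m^hV(x)$, and write $\varphi'$ for the resulting version of a subformula $\varphi$. We claim that if $\varphi$ has height $i$, then
$$\varphi(x)<\infty\ \Rightarrow\ \varphi'(x)=\varphi(x),\qquad\quad \varphi(x)=\infty\ \Rightarrow\ \varphi'(x)\ge m^{h-i}V(x).$$
We use induction on $i$. The hypothesis implies that zero values stay zero and positive values stay positive, which settles $\pi$, $\omega$ and $\times$. Sums and maxima are immediate. A division or an application of $\delta$ costs at most a factor $m$ in the lower bound. In a minimum with exactly one infinite argument, that argument is replaced by a value of at least $V(x)$, so the finite argument still gives the result. This proves the claim, and so the modified formula also gives $f$.

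If $\min\notin G$, then $V$ is constant and the modified formula is a $G$-formula. It is also a $G$-formula if $\times\in G$. In both cases Lemma 6(3) applies. In the remaining case we use the construction of Lemma 6(3), and compute each product $\pi(u)\cdot m^hV(x)$ by the loop (1). $\square$

**Lemma 9** (Stitching). *Let $f$ be increasing and $G$-piecewise.*

1. *If $\min\in G$, then $f$ is given by an extended $G$-formula. If $f$ is also Lipschitz, it is given by a $G$-formula.*
2. *If $\max\in G$, and either $\times\in G$ or $f$ is Lipschitz, then $f$ is given by a $G$-formula.*

*Proof.* Let $\Gamma$ be one of the grids of Definition 5, with offset $a$ and periods $p$. Then $f\circ\Gamma$ is given by a $G$-formula. When $f$ is Lipschitz, let $\Lambda$ be its constant.

(1) Define plain formulas $n_i^\uparrow(x)=\lceil (x_i-a_i)^+/p_i\rceil$ if $p_i>0$, and $n_i^\uparrow(x)=0$ otherwise. Put
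$$E(x)=\sum_{i:\,p_i=0}(x_i-a_i)^+,\qquad f_\Gamma(x)=f\big(\Gamma(n^\uparrow(x))\big)+\omega(E(x)).$$
If $E(x)=0$ then $\Gamma(n^\uparrow(x))\ge x$, so $f_\Gamma\ge f$ everywhere. On $\Gamma$ we have $f_\Gamma=f$. Hence $f=\min_\Gamma f_\Gamma$.

For every $x$, the total amount by which its coordinates exceed those of $\Gamma(n^\uparrow(x))$ is $E(x)$. So if $f$ is Lipschitz, the same argument works with $\Lambda E(x)$ in place of $\omega(E(x))$.

(2) Define $n^\downarrow$ in the same way, rounding down. Then $\Gamma(n^\downarrow(x))\le x\vee a$, where $\vee$ is the coordinatewise maximum. If $\times\in G$, let $f_\Gamma(x)$ be the product of $f(\Gamma(n^\downarrow(x)))$ and the indicator of $x\ge a$. That indicator is a plain formula by Lemma 6(1). If instead $f$ is Lipschitz, put
$$f_\Gamma(x)=\Big(f\big(\Gamma(n^\downarrow(x))\big)+\Lambda\sum_i\min(x_i,a_i)-\Lambda\sum_i a_i\Big)^+ .$$
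This is a $G$-formula, and it is at most $f(x)$ because $f(x\vee a)\le f(x)+\Lambda\sum_i(a_i-x_i)^+$. In both cases $f_\Gamma\le f$, with equality on $\Gamma$. Hence $f=\max_\Gamma f_\Gamma$. $\square$

The next lemma is a form of the description of integer programming value functions due to Wolsey [17] and to Blair and Jeroslow [2]. We include a proof of the form we need. It uses Gomory's group relaxation [11], together with a decomposition of the optimal solutions as in Hoşten and Thomas [14].

**Lemma 10.** *Let $P$ be a $k\times t$ matrix over $\mathbb N$ with no zero column, and let $q\in\mathbb N^t$. Then*
$$\psi(x)=\max\{q\cdot n:\ n\in\mathbb N^t,\ Pn\le x\}$$
*is the minimum of finitely many plain formulas.*

*Proof.* Add slack variables: let $A=[P\mid \mathrm{Id}]$, with columns $A_j$, and extend $q$ by zeros. Call $w\in\mathbb N^{t+k}$ *optimal* if $q\cdot w=\psi(Aw)$.

An improvement to $w$ can be replayed at any larger vector, so the non-optimal vectors form an upward-closed set. By Dickson's Lemma there is $K$ such that optimality is unaffected by truncating all coordinates at $K$. The optimal vectors are therefore a finite union of sets $v+\mathbb N^I$, where $\mathbb N^I$ consists of the vectors supported on the index set $I$.

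Fix one such set. We construct a plain formula $g\ge\psi$ that equals $\psi$ on $A(v+\mathbb N^I)$. This suffices, since every $x$ equals $Aw$ for some optimal $w$.

Let $u=\sum_{j\in I}e_j$. The optimal vectors are downward closed, so all multiples of $u$ are optimal. By scaling, $u$ is then an optimal solution of the linear program $\max\{q\cdot w: Aw=Au,\ w\ge0\}$. Strict complementarity [10] provides a rational optimal solution $u'$ and a rational dual optimal solution $y$ such that
$$r_j:=y\cdot A_j-q_j\ge0,\qquad\text{and}\qquad r_j=0\iff u'_j>0 .$$
By complementary slackness, $r\cdot u=0$. Moreover $q\cdot w=y\cdot Aw-r\cdot w$ for all $w$. So among vectors with a given image under $A$, the optimal ones are those that minimize $r\cdot w$.

Let $Z=\{j:r_j=0\}$, which contains $I$. Let $H\subseteq\mathbb Z^k$ be the group generated by the columns $A_j$ with $j\in Z$. Let $W$ be the finite set of $w\in\mathbb N^{t+k}$ that vanish on $Z$ and satisfy $r\cdot w<r\cdot v$.

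We claim that $Aw-Av\notin H$ for every $w\in W$. Otherwise $Av=A(w+z)$ for some integer vector $z$ supported on $Z$. For a suitable large integer $s$, the vector $w+z+su'$ is integral and nonnegative. It has the same image as $v+su$, and a smaller inner product with $r$. This contradicts the optimality of $v+su$.

In the finitely generated abelian group $\mathbb Z^k/H$, only zero is divisible by every positive integer. Hence there is $M\ge1$ such that
$$Aw-Av\notin H+M\mathbb Z^k\qquad\text{for all } w\in W. \tag{3}$$
Define
$$\kappa(x)=\min\{r\cdot w:\ w\in\mathbb N^{t+k},\ Aw\equiv x \!\!\pmod M\},\qquad g(x)=\lfloor y\cdot x-\kappa(x)\rfloor .$$
Taking for $w$ an optimal vector with $Aw=x$ shows that $g\ge\psi\ge0$. Adding one unit of the $i$th slack variable shows that $\kappa(x+e_i)\le\kappa(x)+y_i$, so $g$ is increasing. Also $g(x)-y\cdot x$ is periodic. By Theorem 2, $g-g(0)$ is given by a plain formula, and hence so is $g$.

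Finally, let $x=Aw_0$ with $w_0\in v+\mathbb N^I$. Then $\kappa(x)\le r\cdot w_0=r\cdot v$. If this inequality were strict, deleting the $Z$-coordinates of a minimizing $w$ would give an element of $W$ that violates (3). Thus $\kappa(x)=r\cdot w_0$, and $g(x)=q\cdot w_0=\psi(x)$. $\square$

**Lemma 11.** *An increasing function $f:\mathbb N^k\to\mathbb N$ is semilinear if and only if it is $\{\min,\max\}$-piecewise.*

*Proof.* A $\{\min,\max\}$-piecewise function is definable in Presburger arithmetic, and so is semilinear.

Conversely, write the graph of $f$ as a finite union of linear sets
$$S=\{(b+Pn,\ \beta+q\cdot n): n\in\mathbb N^t\}.$$
Since $f$ is a function, $q_j=0$ whenever column $j$ of $P$ is zero, and we discard such columns. Let $\psi_S$ be the function of Lemma 10, and let $\chi_S$ be the indicator of $x\ge b$.

As $f$ is increasing, $\beta+\psi_S(x-b)\le f(x)$ whenever $x\ge b$. Equality holds if $(x,f(x))\in S$. Therefore
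$$f(x)=\max_S\ \min\Big(\omega(\chi_S(x)),\ \beta+\psi_S\big((x-b)^+\big)\Big).$$
By Lemmas 6(1) and 10, this is an extended $\{\min,\max\}$-formula. Lemma 7 completes the proof. $\square$

**Theorem 1 (if direction).** *If $f(0)=0$, $f$ is increasing, and $f$ satisfies an entry of the table, then $f$ is computed by a $G$-network of the corresponding kind.*

*Proof.* The row $G=\{\times\}$ is Lemma 6(3). In every other row $f$ is $G$-piecewise, by Lemma 11 in the case of the first row.

Suppose that $\min\in G$. Lemmas 9(1) and 8 give a network, which is acyclic if $\times\in G$. If $f$ is Lipschitz, Lemmas 9(1) and 6(3) give an acyclic network.

If $\min\notin G$, then $\max\in G$, and Lemmas 9(2) and 6(3) give an acyclic network. $\square$

## 4 Proof of Necessity in Theorem 1

We show that the least solution of (2) is given by extended $G$-formulas. Section 4.1 describes how a simple formula grows in one of its variables. Section 4.2 uses this to remove feedback one variable at a time, and Section 4.3 completes the proof.

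### 4.1 Growth of Simple Formulas

**Lemma 12.** *Let $g(x,z)$ be a simple extended formula and let $R\ge1$ be an integer. There are integers $c,M\ge1$ such that for each $x\in\mathbb N^k$, the function $g(x,\cdot)$ on $\mathbb N$ is of one of two types:*

- steep: *$g(x,z)\ge Rz$ for all $z\ge c$;*
- tame: *it is finite, and for some $s\in\mathbb N$, $g(x,z+M)=g(x,z)+s$ for all $z\ge c$.*

*Moreover, if $g$ does not use $\times$, then $\liminf_{z\to\infty}g(x,z)/z$ takes at most one finite value as $x$ varies.*

What matters is that $c$ and $M$ do not depend on $x$. The conclusion persists if $c$ is increased or $M$ is replaced by a multiple. The proof is in Appendix C.

### 4.2 Eliminating Feedback

**Lemma 13.** *Let $F(x,z)$ be an extended $G$-formula. For $x\in\overline{\mathbb N}^k$, let $\mu(x)$ be the least $z\in\overline{\mathbb N}$ with $F(x,z)=z$. Then $\mu$ is given by an extended $G$-formula.*

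*Proof.* Write $F^n(x,z)$ for the $n$-fold iterate of $F$ in $z$. We have $\mu(x)=\sup_nF^n(x,0)$, so $\mu$ is increasing and continuous. It therefore suffices to find a formula that is correct for $x\in\mathbb N^k$.

The value $\mu(x)$ is also the least $z$ with $F(x,z)\le z$. Consequently,
$$z<\mu(x)\ \Longrightarrow\ z<F(x,z)\le\mu(x). \tag{4}$$
For the same reason, the least fixed point of a minimum of formulas is the minimum of their least fixed points. By Lemma 6(2), we may thus assume that $F=\max_jg_j$ with each $g_j$ simple. There is only one term if $\max\notin G$.

**Slopes.** Apply Lemma 12 with $R=2$, choosing $c$ and $M$ common to all the $g_j$. Put
$$a_j(x)=\liminf_{z\to\infty}g_j(x,z)/z ,$$
which is increasing in $x$. In the steep case $a_j(x)\ge2$, and in the tame case $a_j(x)=s/M$.

A tame function with $s>M$ is at least $(M+1)\lfloor (z-c)/M\rfloor$. This exceeds $z$ beyond a threshold that depends only on $c$ and $M$. Increase $c$ to this threshold, and put $B=M+c$. Then for all $x$ and all $z\ge c$:

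**(A)** If $a_j(x)>1$, then $g_j(x,z)>z$.

**(B)** If $a_j(x)\le1$, then $a_j(x)M$ is an integer, $g_j(x,z+M)=g_j(x,z)+a_j(x)M$, and
$$|g_j(x,z)-g_j(x,c)-a_j(x)z|\le B .$$

For the last inequality, note that $g_j(x,z)-g_j(x,c)$ and $a_j(x)(z-c)$ both lie between $s\lfloor(z-c)/M\rfloor$ and that number plus $s$, where $s\le M$.

**A starting value.** Let $\rho_j(x)=1/(1-a_j(x))$ if $a_j(x)<1$, and $\rho_j(x)=M$ otherwise. This function is increasing, and $M!\,\rho_j$ is integer-valued and bounded. By Lemma 6(1), $M!\,\rho_j$ is a plain formula.

If $\times\notin G$, then $a_j$ has at most one finite value, and we replace $\rho_j$ by the constant $\rho_j(0)$. In either case $1\le\rho_j\le M$, and $\rho_j(x)=1/(1-a_j(x))$ whenever $a_j(x)<1$.

With $C=MB$, define
$$h_j(x)=g_j\big(x,\min(F^c(x,0),c)\big),\qquad w(x)=\max_j\big(\lfloor\rho_j(x)h_j(x)\rfloor-C\big)^+ .$$
These are extended $G$-formulas. By (4), $h_j(x)=g_j(x,\min(\mu(x),c))$.

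**Claim.** *Let $N=M+2C+1$. If $\mu(x)$ is finite, then $w(x)\le\mu(x)\le w(x)+N$.*

We omit $x$ from the notation. If $\mu<c$, then $h_j=g_j(\mu)\le\mu<c$, so $\rho_jh_j\le C$. Hence $w=0$ and the claim holds.

Now let $\mu\ge c$, so that $h_j=g_j(c)$. Since $g_j(\mu)\le\mu$, property (A) gives $a_j\le1$ for every $j$. Property (B) then gives
$$h_j\le(1-a_j)\mu+B .$$
If $a_j<1$, this yields $\rho_jh_j\le\mu+C$. If $a_j=1$, it yields $\rho_jh_j\le C$. Hence $w\le\mu$.

Suppose that $\mu>w+N$, and let $z=\mu-M$. Then $z>w+2C+1\ge c$.

- If $a_j=1$, then (B) gives $g_j(z)=g_j(\mu)-M\le z$.
- If $a_j<1$, then $\rho_j(h_j+B)<(w+C+1)+C<z$. Thus $h_j+B<(1-a_j)z$, and (B) gives $g_j(z)\le h_j+a_jz+B<z$.

So $F(z)\le z<\mu$, which contradicts (4). This proves the claim.

**The formula.** By the claim and (4), $F^N(x,w(x))=\mu(x)$ whenever $\mu(x)$ is finite. The set of $x\in\mathbb N^k$ with $\mu(x)=\infty$ is upward closed, so its indicator $\chi$ is a plain formula by Lemma 6(1). Therefore
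$$\mu(x)=F^N(x,w(x))+\omega(\chi(x))$$
for all $x\in\mathbb N^k$. $\square$

**Lemma 14.** *Let $z=\Phi(x,z)$ be a finite system whose right-hand sides are extended $G$-formulas. Then every coordinate of its least solution over $\overline{\mathbb N}$ is given by an extended $G$-formula in $x$.*

*Proof.* We use Bekić's elimination [1] and induction on the number of unknowns. Write $z=(z',z_r)$. By Lemma 13, the least solution of the last equation is an extended $G$-formula $\mu(x,z')$. Substitute it into the other equations. By induction, the least solution $\zeta(x)$ of the reduced system is given by extended $G$-formulas.

The pair $(\zeta,\mu(x,\zeta))$ solves the original system. Any solution $(z',z_r)$ of the original system has $z_r\ge\mu(x,z')$. So $z'$ is at least the right-hand side of the reduced system at $z'$, which forces $z'\ge\zeta$. Then also $z_r\ge\mu(x,\zeta)$. Hence the pair is the least solution. $\square$

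### 4.3 Proof of Necessity

**Theorem 1 (only if direction).** *If a $G$-network computes $f$, then $f(0)=0$, $f$ is increasing, and $f$ satisfies the corresponding entry of the table.*

*Proof.* On input $0$ no letter is sent, so $f(0)=0$. By Theorem 2, the right-hand sides of (2) are $G$-formulas. Since the network halts on every input, Lemma 14 shows that $f$ is given by an extended $G$-formula. Thus $f$ is increasing, and it is $G$-piecewise by Lemma 7. If $G=\{\min,\max\}$, it is semilinear by Lemma 11.

Suppose that the network is acyclic, or that $\min\notin G$, or that $\times\in G$. In the last two cases Lemma 8 gives an acyclic network for $f$. So in all three cases $f$ is given by a $G$-formula, by Lemma 6(3). This settles the row $G=\{\times\}$. If $\times\notin G$, every operation in the formula is Lipschitz, and so $f$ is Lipschitz. This gives the remaining conditions in the table. $\square$

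## 5 Conclusions and Future Work

We have determined what abelian networks compute with each subset of the min, max and product gates. Feedback enlarges the class only for $\{\min\}$ and $\{\min,\max\}$. Even there, the proof of Lemma 8 uses no loop other than (1).

For the product gate alone, our description is by formulas. We do not know a description by local conditions like those in the other rows. We have also given no size bounds, and it would be interesting to know how much larger a network must become when its feedback is removed. Finally, Lemma 13 depends on the other operations only through the growth property of Lemma 12. It is natural to ask which further gates preserve that property.

# Appendix

## A Proof of Lemma 6

(1) A bounded increasing function $\varphi$ is the sum of the indicators of the upward-closed sets $\{\varphi\ge t\}$ for $1\le t\le\max\varphi$. By Dickson's Lemma, each of these sets is a finite union of sets $\{x\ge b\}$.

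The indicator of $x_i\ge b_i$ is $1$ if $b_i=0$, and $\pi((x_i-b_i+1)^+)$ otherwise. The indicator of $x\ge b$ is obtained by adding these $k$ indicators and applying $\delta^{k-1}$. The indicator of a union is obtained by applying $\pi$ to a sum of indicators.

(2) The set $\overline{\mathbb N}$ is totally ordered, so every operation that is increasing in an argument commutes with min and max in that argument. Move all minima and maxima outward, and then distribute max over min. Neither step introduces an operation that was absent.

(3) Given an acyclic network, replace its finite processors using Theorem 2 and unfold it into a formula.

Conversely, a formula becomes an acyclic network once we duplicate the inputs and supply the constants. Let $u=\pi(x_1+\dots+x_k)$. We supply a constant $c\ge1$ as the sum of $c$ copies of $u$, and the constant $0$ as $\delta(u)$. This is correct when $x\ne0$. On input $0$ the network outputs $0=f(0)$. $\square$

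## B Proof of Lemma 7

A *subgrid* of $\Gamma$ is obtained by substituting $a'_i+p'_in_i$ for each $n_i$, with $a'_i,p'_i\in\mathbb N$. Such substitutions preserve $\mathbb N$-polynomials and do not raise their degree.

We prove the following for every simple extended formula $g$. Every grid is a finite union of subgrids on each of which $g$ is identically $\infty$ or an $\mathbb N$-polynomial in the coordinates $n$. The degree is at most one if $g$ does not use $\times$.

This is clear for variables and constants. For a compound formula, apply the induction hypothesis to each argument in turn, so that the statement holds for all arguments on the same subgrids.

Next split each subgrid by substituting either $0$ or $1+n_i$ for each $n_i$. Each polynomial then becomes identically zero or has a positive constant term. The statement follows for $+$, $\times$, $\delta$, $\pi$ and $\omega$.

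For $\lfloor P/m\rfloor$, split by substituting $r+mn$ for $n$, where $r$ ranges over $\{0,\dots,m-1\}^k$. We have $P(r+mn)=P(r)+mQ(n)$ for an $\mathbb N$-polynomial $Q$. The rounded quotient is therefore $\lfloor P(r)/m\rfloor+Q(n)$.

Now write $f=\min_i\max_jg_{ij}$ as in Lemma 6(2), and cover $\mathbb N^k$ by grids that work for all the $g_{ij}$. On each grid, discard the maxima that contain an infinite term. At least one maximum remains, because $f$ is finite. $\square$

## C Proof of Lemma 12

We use induction on $g$, for all $R$ at once. Variables and constants are tame.

For a compound formula, choose $c$ and $M$ common to its arguments. A tame function with $s=0$ is constant on $[c,\infty)$, since it is increasing. A tame function with $s\ge1$ is at least $\lfloor(z-c)/M\rfloor$ there. Hence every argument is either identically zero or positive on $[c+M,\infty)$. Each case below changes $c$ and $M$ in a way that does not depend on $x$.

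- **$g=h+h'$.** The sum is steep if either summand is steep, and tame otherwise.
- **$g=\lfloor h/m\rfloor$.** Apply the hypothesis to $h$ with $mR$ in place of $R$. If $h$ is steep, so is $g$. If $h$ is tame, then $g$ is tame with period $mM$.
- **$g=\delta(h)$.** Apply the hypothesis with $R+1$. On $[c+M,\infty)$, the function $g$ equals $0$ throughout or $h-1$ throughout. It therefore has the same type as $h$.
- **$g=\pi(h)$ or $g=\omega(h)$.** Then $g$ is constant on $[c+M,\infty)$. It is steep if this constant is $\infty$, and tame otherwise.
- **$g=hh'$.** If a factor is identically zero, then so is $g$. Otherwise, if a factor is steep, then $g$ is steep from $c+M$ on. If both factors are tame and one has $s=0$, then $g$ is tame. If both are tame with $s\ge1$, then $g\ge\lfloor(z-c)/M\rfloor^2$. This is at least $Rz$ beyond a threshold that depends only on $c$, $M$ and $R$.

For the last assertion, let $g$ be free of $\times$. Define $\alpha(z)=1$, and let $\alpha$ be zero on the other variables, on constants, and on formulas of the form $\pi(h)$ or $\omega(h)$. Extend $\alpha$ by
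$$\alpha(h+h')=\alpha(h)+\alpha(h'),\qquad \alpha(\lfloor h/m\rfloor)=\alpha(h)/m,\qquad \alpha(\delta(h))=\alpha(h).$$
By induction, for each $x$ the limit of $g(x,z)/z$ exists and equals $\alpha(g)$ or $\infty$. $\square$

## D Piecewise Functions and the Product Gate Alone

Let $f(x,y,t)=2xy$ if $t=0$, and $f(x,y,t)=x^2+y^2$ if $t\ge1$. This function is increasing and $\{\times\}$-piecewise, and it vanishes at the origin. We show that it is not given by a $\{\times\}$-formula.

Let $g(x,y,t)$ be any $\{\times\}$-formula. We claim that every grid of the $(x,y)$-plane with positive periods has a subgrid with positive periods on which the following holds: $g(x,y,0)$ and $g(x,y,1)$ are $\mathbb N$-polynomials $P_0$ and $P_1$, and $P_1-P_0$ has nonnegative coefficients.

This holds for variables and constants. It is preserved by passing to subgrids, and by sums and products. For the remaining operations, substitute $1+mn_i$ for each $n_i$, where $m$ is the divisor for a division and $m=1$ otherwise. Then each of $P_0$ and $P_1$ is zero or has a positive constant term, and all their nonconstant coefficients are divisible by $m$.

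The operation $\delta$ leaves the nonconstant coefficients unchanged, $\pi$ deletes them, and the division divides them by $m$. The constant terms remain in order, because all three operations are increasing. This proves the claim.

For $f$, the difference between $t=1$ and $t=0$ is $(x-y)^2$. On a grid with periods $p_1,p_2>0$, its coefficient of $n_1n_2$ is $-2p_1p_2<0$. So $f$ is not given by a $\{\times\}$-formula, and by Theorem 1 no $\{\times\}$-network computes it. $\square$
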